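\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{Ex}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Permitted colorings for $n$-simplex relations\\ by induction on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Korepanov, Sharygin and Talalaev that, for a solution of the set-theoretic $n$-simplex equation, arbitrary colors on the absolutely incoming $(n-1)$-faces of an $N$-cube extend to exactly one permitted coloring. The cube is treated as a prism. Once its bottom is colored, coloring its side is a problem of the same kind with $n-1$ in place of~$n$, and the top is then given by a formula. No ordering of the faces of the $N$-cube is needed.
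\end{abstract}

\tableofcontents

\section{Introduction}

The Yang--Baxter equation and Zamolodchikov's tetrahedron equation~\cite{ZTE} are the members $n=2$ and $n=3$ of the family of \emph{$n$-simplex equations}. In the \emph{set-theoretic} version, the unknown is a mapping $R\colon X^n\to X^n$. It can be read as a rule that takes the colors of $n$ ``incoming'' facets of an $n$-cube and returns the colors of the other $n$ facets. A coloring of the $(n-1)$-faces of a bigger cube~$I^N$ is \emph{permitted} if it obeys this rule on every $n$-face.

Korepanov, Sharygin and Talalaev~\cite{KST} built a (co)homology theory out of such colorings. It rests on their Theorem~2: when $R$ satisfies the $n$-simplex equation, the colors of the so-called absolutely incoming faces can be chosen freely, and they determine a permitted coloring. The arguments known to us spread the colors step by step, and then show that the outcome does not depend on the route taken:
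\begin{itemize}\itemsep 0pt
 \item for $n=2$, Carter, Elhamdadi and Saito \cite[Lemma~2.3]{CES} sweep edge paths across squares, and connect the resulting tilings by third Reidemeister moves,
 \item for general~$n$, the proof in~\cite{KST} makes the faces of~$I^N$ into a directed graph, shows that it has no cycles, shows that certain faces are comparable in the resulting partial order, and compares competing colors by induction along this order. The same argument is outlined in \cite[Subsection~2.1]{Tal},
 \item the recent analogue for polygon equations, due to Mihalache and Mochida \cite[Subsection~4.1]{MM}, goes through the same stages.
\end{itemize}

Here we replace the graph, the partial order and both lemmas about them by an induction on~$N$. We color first the bottom of the prism $I^{N-1}\times I$, then its side, and then its top. The only relations left to check are those on the top, and they follow from uniqueness. To make the induction close, we let $R$ depend on the $n$-face where it acts, so the result is also slightly more general than in~\cite{KST}. The set~$X$ is arbitrary, $R$ need not be invertible, and no outside result is used.

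\begin{rem}
The ingredients come from the theory of integrable systems. That an $n$-simplex equation goes together with a parameter-dependent, or \emph{local}, $(n-1)$-simplex equation is an idea of Maillet and Nijhoff~\cite{MN}; see~\cite{DMH} for this and for reductions between neighboring simplex equations. Suris and Veselov~\cite{SV} obtain Lax matrices of a Yang--Baxter map by fixing an argument of the map itself. Viewing a two-layer lattice as a B\"acklund transformation is standard in the study of multidimensional consistency~\cite{BS}. What we add is the use of these ideas as an inductive step for the coloring theorem, for all $n$ at once.
\end{rem}

We proceed in three stages:
\begin{itemize}\itemsep 0pt
 \item Section~\ref{s:tetra} shows the idea on the tetrahedron equation, and serves only as motivation,
 \item Section~\ref{s:general} contains the definitions and the whole proof,
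 \item and Section~\ref{s:chains} recovers the bases of the chain groups and gives two examples.
\end{itemize}

\section{Tetrahedron equation with one argument fixed}\label{s:tetra}

For $R\colon X^3\to X^3$, the tetrahedron equation is the equality
\begin{equation}\label{tetra}
R_{356}\circ R_{246}\circ R_{145}\circ R_{123}=R_{123}\circ R_{145}\circ R_{246}\circ R_{356}
\end{equation}
of mappings of~$X^6$, the subscripts showing on which coordinates $R$ acts. Let $L^z(x,y)$ consist of the first two components of $R(x,y,z)$. Apply~\eqref{tetra} to $(a_1,\dots,a_6)$, and look only at the coordinates $1$, $2$ and~$4$. This gives
\begin{equation}\label{localYB}
L^{a_6}_{24}\circ L^{a_5}_{14}\circ L^{a_3}_{12}=L^{a_3'}_{12}\circ L^{a_5'}_{14}\circ L^{a_6'}_{24},
\qquad (a_3',a_5',a_6')=R(a_3,a_5,a_6).
\end{equation}
The six superscripts are the colors of the six squares of a $3$-cube with a permitted coloring. Thus a permitted coloring places an operator $X^2\to X^2$ on each square, and these operators satisfy the Yang--Baxter equation around each $3$-face. We have lowered $n$ from $3$ to~$2$, at the price of operators that vary from face to face.

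\section{General $n$-simplex relations and the coloring theorem}\label{s:general}

Subsection~\ref{ss:faces} fixes the language, which is that of~\cite{KST} except that the operators may vary. Subsection~\ref{ss:eq} reads the $n$-simplex equation as a statement about colorings of~$I^{n+1}$. Subsection~\ref{ss:prism} passes from $I^{n+1}$ to~$I^N$.

\subsection{Faces and their colorings}\label{ss:faces}

We write a $d$-face of $I^N=[0,1]^N$ as a word of length~$N$ in the letters $0,1,*$, with $d$ asterisks marking the free coordinates. Put
\[
\varkappa_1=0,\quad \varkappa_2=1,\quad \varkappa_3=0,\quad \varkappa_4=1,\quad\dots
\]

\begin{dfn}
For a $d$-face~$f$, its \emph{incoming} face~$f_k^-$ and its \emph{outgoing} face~$f_k^+$ are obtained by changing the $k$-th asterisk to~$\varkappa_k$ and to $1-\varkappa_k$, respectively. We set $f^\pm=(f_1^\pm,\dots,f_d^\pm)$. A $(d-1)$-face of a cube is \emph{absolutely incoming} if it is outgoing for no $d$-face of that cube.
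\end{dfn}

\begin{dfn}
Let $X$ be a set and $n\ge1$. An \emph{$n$-system} on a cube assigns a mapping $R_f\colon X^n\to X^n$ to each $n$-face~$f$. A \emph{coloring} is a mapping~$c$ from the set of $(n-1)$-faces to~$X$. It is \emph{permitted} if
\[
c(f^+)=R_f\bigl(c(f^-)\bigr)\qquad\text{for every $n$-face }f,
\]
where $c$ is applied to tuples entry by entry. By \emph{initial data} we mean an assignment of colors to the absolutely incoming $(n-1)$-faces. The system is \emph{solvable} if all initial data extend to permitted colorings.
\end{dfn}

Erasing the positions where a face~$F$ has digits identifies $F$ with a standard cube, and respects the operations $f\mapsto f_k^\pm$. So systems and permitted colorings restrict to~$F$. Initial data and solvability \emph{on~$F$} always refer to $F$ as a cube in its own right.

\subsection{The $n$-simplex equation and the $(n+1)$-cube}\label{ss:eq}

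Let $Q=I^{n+1}$. Each $(n-1)$-face of~$Q$ lies in exactly two $n$-faces, and so has the form
\[
g_{ij}^{\alpha\beta}=Q_i^\alpha\cap Q_j^\beta=(Q_j^\beta)_i^{\alpha}=(Q_i^\alpha)_{j-1}^{-\beta},
\qquad i<j,\quad \alpha,\beta\in\{-,+\}.
\]
The last equality holds because position~$j$ carries the $(j-1)$-th asterisk of~$Q_i^\alpha$, and $\varkappa_{j-1}=1-\varkappa_j$. If we draw an arrow labeled~$f$ from each $f_k^-$ to~$f_k^+$, these formulas read
\begin{equation}\label{rows}
\begin{gathered}
g_{ij}^{-+}\xrightarrow{\;Q_i^-\;}g_{ij}^{--}\xrightarrow{\;Q_j^-\;}g_{ij}^{+-},\\
g_{ij}^{-+}\xrightarrow{\;Q_j^+\;}g_{ij}^{++}\xrightarrow{\;Q_i^+\;}g_{ij}^{+-}.
\end{gathered}
\end{equation}

Take one variable $x_{ij}=x_{ji}\in X$ for each pair $i<j$, that is, for each class of four parallel faces. Given $R\colon X^n\to X^n$, let $R_{(m)}$ act as~$R$ on the $n$ variables $x_{mi}$, $i\ne m$, listed by increasing~$i$, and leave the other variables unchanged.

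\begin{dfn}
The \emph{set-theoretic $n$-simplex equation} is
\begin{equation}\label{simplex}
R_{(n+1)}\circ\dots\circ R_{(2)}\circ R_{(1)}=R_{(1)}\circ R_{(2)}\circ\dots\circ R_{(n+1)}.
\end{equation}
\end{dfn}

This is \cite[Definition~7]{KST} written in coordinates: the factor~$R_{(m)}$ belongs to the face~$Q_m^-$ on the left, and to~$Q_m^+$ on the right. For $n=3$, numbering the pairs $12,13,14,23,24,34$ by $1,\dots,6$ gives~\eqref{tetra}. The next lemma only spells out what the equation means; compare \cite[Subsection~3.2]{KST} and \cite[Subsection~2.1]{Tal}.

\begin{lemma}\label{l:local}
If $R$ satisfies~\eqref{simplex}, then the $n$-system on~$I^{n+1}$ with all $R_f=R$ is solvable.
\end{lemma}

\begin{proof}
By~\eqref{rows}, the absolutely incoming faces are the~$g_{ij}^{-+}$. Take their colors as the values of the~$x_{ij}$, and apply each side of~\eqref{simplex}, one factor at a time. On each side, $x_{ij}$ is acted on exactly twice, in the order shown by the first row of~\eqref{rows} for the left side, and by the second row for the right side. Color the three faces in each row with the three successive values of~$x_{ij}$. The two colors given to~$g_{ij}^{+-}$ agree by~\eqref{simplex}. For $f=Q_m^\pm$, the tuples $c(f^-)$ and $c(f^+)$ are the input and output of the factor belonging to~$f$, so this coloring~$c$ is permitted.
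\end{proof}

\subsection{The $N$-cube as a prism}\label{ss:prism}

We come to the result we are after.

\begin{thm}[{\cite[Theorem~2]{KST}}]\label{thm:main}
Let $X$ be any set, and let $R\colon X^n\to X^n$ satisfy the $n$-simplex equation. Put $R_f=R$ for all $n$-faces~$f$ of~$I^N$. Then each assignment of colors to the absolutely incoming $(n-1)$-faces of~$I^N$ extends to exactly one permitted coloring.
\end{thm}

By Lemma~\ref{l:local}, it is a special case of the following statement.

\begin{thm}\label{thm:system}
For any $n$-system on~$I^N$:

{\rm(a)}~a permitted coloring is determined by its initial data;

{\rm(b)}~if the system is solvable on every $(n+1)$-face, then it is solvable.
\end{thm}

\begin{proof}
For $N=0$ there are no relations, and any face to be colored is absolutely incoming. So let $N\ge1$, and assume (a) and~(b) for all smaller cubes and all~$n$.

Write $I^N=B\times I$ with $B=I^{N-1}$. Over a face~$w$ of~$B$ lie three faces of~$I^N$, obtained by appending a letter to~$w$: the \emph{bottom} one (append~$\varkappa_n$), the \emph{side} one~$w{*}$, and the \emph{top} one (append $1-\varkappa_n$). A coloring of~$I^N$ is therefore a triple $(b,s,t)$, where $b$ and~$t$ color the $(n-1)$-faces of~$B$, and $s$ colors its $(n-2)$-faces. The relation on a side $n$-face~$\sigma{*}$ is
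\[
\bigl(s(\sigma^+),\,t(\sigma)\bigr)=R_{\sigma*}\bigl(s(\sigma^-),\,b(\sigma)\bigr).
\]
Given~$b$, fix the last argument of~$R_{\sigma*}$ and split off the last component:
\[
R_{\sigma*}\bigl(x,b(\sigma)\bigr)=\bigl(L^b_\sigma(x),\,T^b_\sigma(x)\bigr)\in X^{n-1}\times X,\qquad x\in X^{n-1}.
\]
Then $L^b$ is an $(n-1)$-system on~$B$, and $(b,s,t)$ is permitted exactly when
\begin{itemize}\itemsep 0pt
 \item[(i)] $b$ is permitted for the given system restricted to the bottom,
 \item[(ii)] $s$ is permitted for~$L^b$,
 \item[(iii)] $t(\sigma)=T^b_\sigma\bigl(s(\sigma^-)\bigr)$ for each $(n-1)$-face~$\sigma$ of~$B$,
 \item[(iv)] $t$ is permitted for the given system restricted to the top.
\end{itemize}
(If $n=1$, the tuples $s(\sigma^\pm)$ are empty, and everything said about $s$ and~$L^b$ is to be skipped.)

The top face over~$\sigma$ is outgoing for~$\sigma{*}$, so it is never absolutely incoming. The bottom face over~$\sigma$ is incoming for~$\sigma{*}$, and all other $n$-faces containing it lie in the bottom. A side face is contained only in side faces. Hence a bottom or side $(n-1)$-face is absolutely incoming in~$I^N$ exactly when the face under it is absolutely incoming in~$B$. In other words,
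\begin{equation}\label{data}
\text{the initial data of $(b,s,t)$ consist of those of $b$ and those of $s$.}
\end{equation}

\emph{Uniqueness.} The initial data and (i) determine~$b$, by induction. Then $L^b$ is known, so (ii) determines~$s$, by induction, and (iii) determines~$t$. This proves~(a) \emph{without using}~(iv). The same reasoning applies to the prism~$\rho{*}$ over any face~$\rho$ of~$B$.

\emph{Existence.} Suppose that the system is solvable on every $(n+1)$-face, and let initial data be given. By induction, there is a~$b$ that has the required initial data and satisfies~(i).

We claim that $L^b$ is solvable on every $n$-face~$\rho$ of~$B$. Take any initial data for~$L^b$ on~$\rho$. Together with the initial data of~$b|_\rho$, they form initial data on the $(n+1)$-face~$\rho{*}$, and so extend to a permitted coloring $(b',s',t')$ of~$\rho{*}$. By~(a), $b'=b|_\rho$. Hence $s'$ is permitted for~$L^b$, which proves the claim. By induction, there is now an~$s$ that has the required initial data and satisfies~(ii). Define $t$ by~(iii), and put $c=(b,s,t)$.

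It remains to check~(iv) over each $n$-face~$\rho$ of~$B$. The $(n+1)$-face~$\rho{*}$ has a permitted coloring with the same initial data as~$c|_{\rho*}$. Both colorings satisfy (i)--(iii) on~$\rho{*}$, so they coincide by the uniqueness argument. Thus $c$ is permitted on~$\rho{*}$, and in particular on its top.
\end{proof}

\begin{rem}
The alternation of the digits~$\varkappa_k$ and the shape of equation~\eqref{simplex} were used only in Subsection~\ref{ss:eq}. Theorem~\ref{thm:system} and its proof hold for any sequence of digits~$\varkappa_k$.
\end{rem}

\section{Chain groups and examples}\label{s:chains}

By the splitting of faces behind~\eqref{data}, the numbers of absolutely incoming faces obey Pascal's rule. The cube~$I^0$ has one such face, of dimension~$0$, so $I^N$ has $\binom{N}{n-1}$ of dimension $n-1$. The group of $N$-chains in~\cite{KST} is freely generated by the permitted colorings of~$I^N$. Theorem~\ref{thm:main} therefore gives it a basis indexed by $X^{\binom{N}{n-1}}$, which is \cite[Theorem~3]{KST}.

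\begin{Ex}
Let $n=2$. Then $b$ colors the edges of~$B$, and $s$ colors its vertices. The system~$L^b$ attaches a mapping $X\to X$ to each edge, and its solvability on a square means that this square commutes. The coloring~$s$ is obtained by carrying one new color from the origin along the edges. So each added dimension brings one more free color.
\end{Ex}

\begin{Ex}
Let $n=3$ and $N=4$. The absolutely incoming faces in the bottom are $(0{*}{*}0)$, $({*}1{*}0)$ and $({*}{*}00)$, and they carry the colors $a_3,a_5,a_6$ of Section~\ref{s:tetra}. Those in the side are $(00{*}{*})$, $(0{*}1{*})$ and $({*}11{*})$, with colors $a_1,a_2,a_4$. The solvability of~$L^b$ on $B=I^3$ is equation~\eqref{localYB}, and condition~(iv) amounts to the remaining three coordinates of~\eqref{tetra}.
\end{Ex}

\end{document}
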